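\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\newcommand{\R}{\mathbb{R}}
\ifdefined\C\renewcommand{\C}{\mathbb{C}}\else\newcommand{\C}{\mathbb{C}}\fi
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ST}{S^{\mathsf T}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the local inhomogeneous circular law}
\author{Claude}
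\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n\times n$ random matrix whose entries are independent and centered, with
variances of order $1/n$. Alt, Erd\H{o}s and Kr\"uger showed that its bulk eigenvalues follow
a deterministic density on all scales above their typical spacing, with the optimal rate, and
that there are no outliers. We give a short proof of this theorem under the original
assumptions. Stability of the Dyson equation is obtained from a maximum principle for a
substochastic matrix. Fluctuation averaging is obtained from a rank-two resolvent identity and
a dyadic martingale argument that originates in learning theory. Apart from textbook linear
algebra and analysis, the only input is Burkholder's inequality.
\end{abstract}

\section{Introduction}

A local law says that the deterministic approximation to the eigenvalue distribution of a
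large random matrix remains accurate on sets containing only a few eigenvalues. The basic
non-Hermitian example is a matrix with i.i.d.\ centered entries of variance $1/n$. Its
eigenvalues fill the unit disk uniformly. This \emph{circular law} goes back to Girko
\cite{Girko} and Bai \cite{Bai}, and was given its final form by Tao and Vu \cite{TV10}; see
\cite{BC} for the history. Local versions were found by Bourgade, Yau and Yin \cite{BYY} and,
under a moment matching condition, by Tao and Vu \cite{TV15}.

When the variances $s_{ij}=\E|x_{ij}|^2$ depend on $i$ and $j$, the density is no longer
explicit. It is determined by a system of $2n$ nonlinear equations, the \emph{Dyson equation}.
Cook, Hachem, Najim and Renfrew \cite{CHNR} proved the global law for a wide class of variance
profiles. For $s_{ij}$ of order $1/n$, Alt, Erd\H{o}s and Kr\"uger \cite{AEK} proved the
optimal local law in the bulk together with the absence of outliers. Their result was extended
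to the spectral edge in \cite{AEK21} and to correlated entries in \cite{AK}.

The three proofs in \cite{AEK,AEK21,AK} have two substantial parts. The first is the stability
of the Dyson equation, whose linearization has an almost vanishing eigenvalue. In \cite{AEK}
the linearization is factorized, the spectra of the factors are analyzed, the unstable
eigenvector is approximated, and an inversion lemma is proved in $\ell^2$ and then transferred
to $\ell^\infty$. The second part is \emph{fluctuation averaging}, the cancellation that makes
averages of the random errors smaller than the errors themselves. It is usually proved by
expanding high moments \cite{EYY,EKYY} or by estimating them recursively \cite{GNT,LS}.
In \cite{AEK} it is imported, along with the rest of the resolvent analysis, from the theory of
correlated Hermitian matrices \cite{AjEK}.

In this paper we prove the main theorem of \cite{AEK} from scratch, replacing each of the two
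parts by an elementary argument.

For stability, we use that on the imaginary axis the unknown is a pair $(g_1,g_2)$ of positive
vectors. In the coordinates $(\log g_1,-\log g_2)$, the Jacobian of the Dyson map has
nonnegative entries and row sums below one. By a maximum principle, two approximate solutions
then differ by a nearly constant vector in these coordinates. The constant is small because
$g_1$ and $g_2$ have the same average. No spectral information is needed, and the two
solutions need not be close to begin with. The same estimate gives the regularity required to
define the density.

For fluctuation averaging, we use that deleting a row and a column of $X$ changes the
resolvent at $\ii\eta$ by a matrix of rank two and norm at most $2/\eta$. Consequently the
$j$-th row and column influence the $i$-th error term only at order $1/(n\eta)$. Sums of
conditionally centered variables with small mutual influences were estimated by Bousquet,
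Klochkov and Zhivotovskiy \cite{BKZ}, following Feldman and Vondr\'ak \cite{FV}, in the study
of stable learning algorithms. Their argument, which we reproduce in the form we need, bounds
the averaged error by $1/(n\eta)$ up to a logarithm, with \emph{no a priori information on the
resolvent}. In particular, individual off-diagonal resolvent entries are never estimated. The
same inequality excludes outliers, without a comparison with the Ginibre ensemble.

We have not seen either argument used in a proof of a local law. The framework is that of
\cite{AEK}. From there we take the restriction to the imaginary axis, the test against the
Perron--Frobenius vector of $(s_{ij})$, and the insight that the equality of the two averages
removes the instability. The maximum norm in logarithmic coordinates is Thompson's metric
\cite{Thompson}, and our maximum principle is a form of Doeblin's argument for Markov chains.
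Solving Dyson equations by contraction goes back to \cite{HRS}. Monotonicity in $\eta$ is a
familiar way to pass between scales; see \cite{CMS,BK}.

Finally, we mention some recent work by other methods. Han and Song \cite{HS} obtain global
laws for very general profiles from the second moment of the determinant. The spectral radius
is bounded in probability by Hachem and Louvaris \cite{HL}, and with quantitative tails under
a growth condition on the moments by Han \cite{Han}. These results do not concern local
scales.

\paragraph{Notation}
Products, quotients, functions and inequalities of vectors are meant componentwise, and a
scalar is identified with a constant vector. For $y=(y_i)_{i=1}^n$ we put
$\avg{y}=n^{-1}\sum_i y_i$ and $\norm{y}_\infty=\max_i|y_i|$. The operator norm and the
unnormalized Hilbert--Schmidt norm of a matrix are $\norm{M}$ and $\norm{M}_\HS$. For a random
variable $Y$ we write $\norm{Y}_p=(\E|Y|^p)^{1/p}$. We set $\R_+=(0,\infty)$ and
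$[n]=\{1,\dots,n\}$.

\section{Main results}

Let $X=(x_{ij})_{i,j=1}^n$ have independent centered entries. Put $s_{ij}=\E|x_{ij}|^2$ and
$S=(s_{ij})$, and let $\rho(S)$ be the spectral radius of $S$.

\medskip\noindent\textbf{Assumptions.} There are positive constants $s_*$, $s^*$,
$(\mu_p)_{p\ge1}$, $\alpha$, $\beta$, the \emph{model parameters}, such that for all $i,j$:
\begin{enumerate}[(A)]
\item $s_*/n\le s_{ij}\le s^*/n$;
\item $\E|x_{ij}|^p\le\mu_p n^{-p/2}$ for every integer $p\ge1$;
\item $\sqrt n\,x_{ij}$ has a density on $\C$ whose $L^{1+\alpha}$ norm is at most $n^\beta$.
\end{enumerate}

For $z\in\C$ and $\eta>0$, the Dyson equation for $v=(v_1,v_2)\in\R_+^n\times\R_+^n$ reads
\begin{equation}\label{eq:dyson}
\frac1{v_1}=\eta+Sv_2+\frac{|z|^2}{\eta+\ST v_1},\qquad
\frac1{v_2}=\eta+\ST v_1+\frac{|z|^2}{\eta+Sv_2}.
\end{equation}

\begin{lem}[Existence and uniqueness]\label{lem:exist}
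The system \eqref{eq:dyson} has exactly one positive solution $v=v(z,\eta)$. It is smooth in
$(z,\eta)$ and satisfies $\avg{v_1}=\avg{v_2}$.
\end{lem}

This is well known. A proof is included in Appendix~\ref{app:exist}.

\begin{defi}[Density of states]
We set $\sigma(z)=0$ for $|z|^2\ge\rho(S)$, and
\begin{equation}\label{eq:sigma}
\sigma(z)=-\frac1{2\pi}\int_0^\infty\Delta_z\avg{v_1(z,\eta)}\,\di\eta
\qquad\text{for }|z|^2<\rho(S).
\end{equation}
\end{defi}

\begin{pro}[$\sigma$ is well defined]\label{pro:sigma}
For every $\tau_*>0$ there is $C=C(\tau_*,s_*,s^*)$ such that
$|\Delta_z\avg{v_1(z,\eta)}|\le C(1+\eta)^{-2}$ whenever $|z|^2\le\rho(S)-\tau_*$ and $\eta>0$.
\end{pro}

Further properties of $\sigma$, such as its positivity, are established in \cite{AEK}. They
are not part of the following theorem and we do not use them. Let $\sigma_1,\dots,\sigma_n$ be
the eigenvalues of $X$, and write $f_{z_0,a}(z)=n^{2a}f(n^a(z-z_0))$.

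\begin{thm}[Local inhomogeneous circular law, \cite{AEK}]\label{thm:main}
Assume (A), (B) and (C). Let $a\in(0,1/2)$ and $\varphi,\tau_*,\eps,D>0$.
\begin{enumerate}[(i)]
\item (Bulk) For all $n$, all $z_0$ with $|z_0|^2\le\rho(S)-\tau_*$, and all nonzero
$f\in C^2(\C)$ supported in $\{|z|<\varphi\}$,
\[
\P\bigg(\bigg|\frac1n\sum_{i=1}^nf_{z_0,a}(\sigma_i)-\int_\C f_{z_0,a}(z)\sigma(z)\,\di^2z\bigg|
\ge n^{-1+2a+\eps}\norm{\Delta f}_{L^1}\bigg)\le\frac{C}{n^D}.
\]
Here $C$ depends only on $a,\varphi,\tau_*,\eps,D$ and the model parameters.
\item (No outliers) For all $n$,
\[
\P\Big(\max_i|\sigma_i|^2\ge\rho(S)+\tau_*\Big)\le\frac{C}{n^D}.
\]
Here $C$ depends only on $\tau_*,D$ and the model parameters.
\end{enumerate}
\end{thm}

As in \cite{AEK}, the proof also shows that the bulk eigenvectors are delocalized, a
phenomenon first established for independent entries in \cite{RV}.

\begin{coro}[Delocalization]\label{cor:deloc}
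Let $\tau_*,\eps,D>0$. With probability at least $1-Cn^{-D}$, every Euclidean unit eigenvector
$u$ of $X$ with eigenvalue in $\{|z|^2\le\rho(S)-\tau_*\}$ satisfies
$\norm{u}_\infty\le n^{-1/2+\eps}$. Here $C$ depends only on $\tau_*,\eps,D$ and the model
parameters.
\end{coro}

\subsection{Outline of the proof}

Following Girko, we consider the Hermitian matrix $H^z$ and its resolvent,
\begin{equation}\label{eq:G}
H^z=\begin{pmatrix}0&X-z\\(X-z)^*&0\end{pmatrix},\qquad
G=(H^z-\ii\eta)^{-1}=\begin{pmatrix}\ii P&R\\R^*&\ii Q\end{pmatrix}.
\end{equation}
Here $P=\eta((X-z)(X-z)^*+\eta^2)^{-1}$ and $Q=\eta((X-z)^*(X-z)+\eta^2)^{-1}$ are positive
definite, and $R=(X-z)Q/\eta$. Let $g_1,g_2\in\R_+^n$ be the diagonals of $P$ and $Q$, and let
$\lambda_1\ge\dots\ge\lambda_n$ be the singular values of $X-z$. Then
\begin{equation}\label{eq:m}
m=m(z,\eta):=\frac1n\sum_{j=1}^n\frac{\eta}{\lambda_j^2+\eta^2}=\avg{g_1}=\avg{g_2}.
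\end{equation}
For a $C^2$ function $\phi$ with compact support in $\{|z|^2<\rho(S)\}$, Girko's formula takes
the form
\begin{equation}\label{eq:girko}
\frac1n\sum_i\phi(\sigma_i)-\int\phi\,\sigma\,\di^2z
=\frac1{2\pi}\int\Delta\phi(z)\int_0^\infty\big(\avg{v_1}-m\big)\,\di\eta\,\di^2z,
\end{equation}
as we verify in Section~\ref{sec:X}. So the main task is to bound $m-\avg{v_1}$ by roughly
$1/(n\eta)$.

By Schur's formula, $g=(g_1,g_2)$ solves \eqref{eq:dyson} up to an error $d$. For $\eta\le1$,
Lemma~\ref{lem:error} shows that the components of $d$ are of order $(n\eta)^{-1/2}$ and that
their weighted averages are of order $(n\eta)^{-1}$. We then apply the stability estimate,
Proposition~\ref{pro:stab}, twice. Applied to $g$, it gives $g-v=O((n\eta)^{-1/2})$. Applied
to the image of $g$ under the Dyson map, which depends only on averages of $g$, it gives the
optimal bound. Assumption (C) is needed only for the part of \eqref{eq:girko} where $\eta$ is
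below, or just above, $1/n$.

\section{The Dyson equation}\label{sec:dyson}

Write $\rho=\rho(S)$. Replacing $X$ by $\rho^{-1/2}X$ replaces $v(z,\eta)$ by
$\sqrt\rho\,v(\sqrt\rho z,\sqrt\rho\eta)$ and $\sigma(z)$ by $\rho\,\sigma(\sqrt\rho z)$. Since
$s_*\le\rho\le s^*$, the bounds in (A)--(C) change only by constant factors. Moreover, all our
statements become stronger as $\tau_*$ decreases. This justifies the following convention.

\begin{convention}
We assume $\rho(S)=1$ and $\tau_*\le1/2$, and we abbreviate $\omega=(1+\eta)^{-1}$. The
positive constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$, may
depend on $\tau_*$ and the model parameters, but not on $n$, $z$ or $\eta$. We write $x\sim y$
if $x\lesssim y\lesssim x$.
\end{convention}

By the Perron--Frobenius theorem there is $q\in\R_+^n$ with $Sq=q$ and $\avg q=1$. Using (A),
we have
\begin{equation}\label{eq:perron}
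s_*\le q\le s^*,\qquad \avg{q\,\ST y}=\avg{qy}\quad\text{for all }y\in\R^n.
\end{equation}

For $A,B>0$ and $\zeta\in\C$, and for $g=(g_1,g_2)\in\R_+^{2n}$, we define
\[
F(A,B,\zeta)=\frac{(B,A)}{AB+|\zeta|^2},\qquad
\theta(g)=(\theta_1,\theta_2,z)=(\eta+Sg_2,\ \eta+\ST g_1,\ z).
\]
The \emph{Dyson map} is $\Phi(g)=F(\theta(g))$, with $F$ applied componentwise, and
\eqref{eq:dyson} says that $v=\Phi(v)$. By (A),
\begin{equation}\label{eq:sizes}
g\sim\omega,\ |z|\le1\quad\Longrightarrow\quad
\theta_1\sim\theta_2\sim1+\eta,\quad\Phi(g)\sim\omega .
\end{equation}
Note that $\ii F$ is the diagonal of
\begin{equation}\label{eq:2x2}
-\begin{pmatrix}\ii A&\zeta\\\bar\zeta&\ii B\end{pmatrix}^{-1}
=\frac1{AB+|\zeta|^2}\begin{pmatrix}\ii B&-\zeta\\-\bar\zeta&\ii A\end{pmatrix}.
\end{equation}
The matrix being inverted has imaginary part $\diag(A,B)$, so its inverse has norm at most
$1/\min\{A,B\}$. Differentiating the inverse in the four real variables, we get
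\begin{equation}\label{eq:DF}
|DF|+|D^2F|\lesssim\omega^2\qquad\text{on any convex region }\{A,B\ge c(1+\eta)\}.
\end{equation}

\subsection{A priori bound}

The next proposition will be applied both to $v$ and to the resolvent.

\begin{pro}[Size of approximate solutions]\label{pro:size}
There is $\kappa\sim1$ with the following property. Let $|z|^2\le1-\tau_*$ and $\eta>0$.
Suppose that $g\in\R_+^{2n}$ and $d\in(\R^2\times\C)^n$ satisfy
\[
g=F(\theta(g)+d),\qquad\avg{g_1}=\avg{g_2},\qquad
\norm{d}_\infty\le\kappa\min\{1,\eta+\avg{g_1}\}.
\]
Then $g\sim\omega$. In particular, $v\sim\omega$.
\end{pro}

\begin{proof}
Put $r=\eta+\avg{g_1}$ and $(A,B,\zeta)=\theta(g)+d$. By (A) we have
$\theta_1\sim\theta_2\sim r$. Hence, for $\kappa$ small enough, $A\sim B\sim r$,
$B\ge(1-\tau_*/4)\theta_2$ and $|\zeta|^2\le1-\tau_*/2$. Therefore
\[
(1-\tau_*/4)\,\ST g_1\le B=(AB+|\zeta|^2)g_1\le(Cr^2+1-\tau_*/2)\,g_1.
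\]
Multiplying by $q$ and averaging, we get $r\gtrsim1$ from \eqref{eq:perron}. It follows that
$AB+|\zeta|^2\sim r^2$, and so $g\sim1/r$. In particular $\avg{g_1}\lesssim1$, whence
$r\sim1+\eta$.
\end{proof}

\subsection{Stability}

We use the coordinates $\ell(g)=(\log g_1,-\log g_2)$. With
$t=\theta_1\theta_2/(\theta_1\theta_2+|z|^2)\in(0,1]^n$, the definition of $F$ gives
\[
\di\log\Phi_1=(1-t)\,\di\log\theta_2-t\,\di\log\theta_1,\qquad
-\di\log\Phi_2=t\,\di\log\theta_2-(1-t)\,\di\log\theta_1 .
\]
Furthermore, $\di\log\theta_2=U\,\di\ell_1$ and $-\di\log\theta_1=V\,\di\ell_2$, where
$U_{ij}=s_{ji}g_{1,j}/\theta_{2,i}$ and $V_{ij}=s_{ij}g_{2,j}/\theta_{1,i}$. So the Jacobian of
$\ell\circ\Phi\circ\ell^{-1}$ at $\ell(g)$ is
\begin{equation}\label{eq:J}
J=\begin{pmatrix}\diag(1-t)\,U&\diag(t)\,V\\ \diag(t)\,U&\diag(1-t)\,V\end{pmatrix}.
\end{equation}
The row sums of $U$ and $V$ are $1-\eta/\theta_2$ and $1-\eta/\theta_1$. Thus
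\begin{equation}\label{eq:substoch}
J_{kl}\ge0,\qquad
\sum_lJ_{kl}\le1-\frac{\eta}{\max\{\norm{\theta_1}_\infty,\norm{\theta_2}_\infty\}}.
\end{equation}

\begin{pro}[Stability]\label{pro:stab}
Let $|z|^2\le1-\tau_*$ and $\eta>0$. If $h\in\R_+^{2n}$ satisfies $h\sim\omega$, then
\[
\norm{h-v}_\infty\lesssim\delta:=\norm{h-\Phi(h)}_\infty+|\avg{h_1}-\avg{h_2}|.
\]
The implicit constant also depends on the constants in $h\sim\omega$.
\end{pro}

\begin{proof}
Let $x=\ell(h)-\ell(v)$ and $M=\norm{x}_\infty$. Since $h\sim v\sim\omega$, we have
$M\lesssim1$ and $\norm{h-v}_\infty\lesssim\omega M$. By \eqref{eq:sizes},
$\ell(h)-\ell(\Phi(h))=O(\delta/\omega)$. Hence
\begin{equation}\label{eq:harmonic}
x=\bar Jx+O(\delta/\omega),
\end{equation}
where $\bar J$ is the average of $J$ over the segment from $\ell(v)$ to $\ell(h)$. On this
segment $g\sim\omega$, so that $\theta_1\sim\theta_2\sim1+\eta$ and $t\sim1$.

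If $\eta\ge1$, then the row sums of $\bar J$ are at most $1-c$ by \eqref{eq:substoch}. So
\eqref{eq:harmonic} gives $M\lesssim\delta/\omega$, as required.

Now let $\eta\le1$, so that $\omega\sim1$. By (A), every entry in the two off-diagonal blocks
of $\bar J$ is at least $c/n$. Choose $s\in\{\pm1\}$ such that the nonnegative vector
$y=(y_1,y_2)=M-sx$ has a vanishing component. The row sums of $\bar J$ are at most one, so
\eqref{eq:harmonic} implies $y\ge\bar Jy-C\delta$. In particular,
\[
y_1\ge c\avg{y_2}-C\delta,\qquad y_2\ge c\avg{y_1}-C\delta .
\]
Evaluate one of these inequalities at the vanishing component, and average the other. This
gives $\avg{y_1}+\avg{y_2}\lesssim\delta$. Since $x=sM-sy$, we conclude that
\[
\avg{h_1}=\avg{v_1e^{x_1}}=e^{sM}\avg{v_1}+O(\delta),\qquad
\avg{h_2}=\avg{v_2e^{-x_2}}=e^{-sM}\avg{v_2}+O(\delta).
\]
Subtracting and using $\avg{v_1}=\avg{v_2}\sim1$, we obtain $M\le\sinh M\lesssim\delta$.
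\end{proof}

\section{Proof of Proposition~\ref{pro:sigma}}

We bound second differences by means of Proposition~\ref{pro:stab}. Let $w\in\C$ be so small
that $|z\pm w|^2\le1-\tau_*/2$. Put $v^\pm=v(z\pm w,\eta)$ and
$\theta^\pm=\theta(v^\pm)\pm(0,0,w)$, where $\theta$ and $\Phi$ refer to the point $z$. Then
$v^\pm=F(\theta^\pm)$ and $\avg{v_1^\pm}=\avg{v_2^\pm}$. Also $v^\pm\sim\omega$, by
Proposition~\ref{pro:size} with $\tau_*/2$ in place of $\tau_*$.

By \eqref{eq:DF} we have $v^\pm-\Phi(v^\pm)=O(|w|)$. Stability gives $v^\pm-v=O(|w|)$, and
hence $\theta^+-\theta^-=O(|w|)$. As $\theta$ is affine, the midpoint $h=(v^++v^-)/2$ satisfies
\[
h-\Phi(h)=\frac{F(\theta^+)+F(\theta^-)}2-F\Big(\frac{\theta^++\theta^-}2\Big)
=O(\omega^2|w|^2),
\]
again by \eqref{eq:DF}. A second application of stability gives
$v^++v^--2v=O(\omega^2|w|^2)$. Since $v$ is smooth, letting $w\to0$ along the real and the
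imaginary axis proves $|\Delta_zv|\lesssim\omega^2$. \qed

\section{Local law}

From now on $g$ and $m$ are the random quantities in \eqref{eq:m}. We may assume that $n$ is
large, because bounded $n$ is covered by enlarging the constants.

\begin{defi}[Stochastic domination]
A family of events holds \emph{with very high probability} if, for every $D>0$, each event
fails with probability at most $C_Dn^{-D}$. The constant must be uniform in $n$, $z$, $\eta$,
indices and test vectors. We write $Y\prec Z$ if, for every $\eps>0$, we have
$|Y|\le n^\eps Z$ with very high probability.
\end{defi}

Polynomially many such events may be intersected. Let $Z$ be deterministic. If
$\norm{Y}_p\le C_{p,\eps}n^\eps Z$ for all $p$ and $\eps$, then $Y\prec Z$ by Markov's
inequality. The converse holds if $|Y|\le n^CZ$. In moment bounds, $p\ge2$ is arbitrary and
implicit constants may depend on it.

\subsection{Local law for \texorpdfstring{$H^z$}{Hz}}

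Fix $\gamma\in(0,1/2)$, on which constants may also depend. Throughout this subsection,
\[
n^{-1+\gamma}\le\eta\le n,\qquad
\Psi:=\Big(\frac1n+\frac1{n\eta}\Big)^{1/2}\lesssim n^{-\gamma/2}.
\]

\begin{thm}[Local law for $H^z$]\label{thm:H}
Assume (A) and (B).
\begin{enumerate}[(i)]
\item If $|z|^2\le1-\tau_*$, then $\norm{g-v}_\infty\prec\omega^2\Psi$ and
\[
|m-\avg{v_1}|\prec\omega^2\Psi^2=\frac1{n\eta(1+\eta)}.
\]
\item If $|z|^2\ge1+\tau_*$ and $\eta\le n^{-1/2}$, then $m\prec\eta+(n\eta)^{-3/2}$.
\end{enumerate}
\end{thm}

We first derive the equation for $g$. Let $G^{(i)}$ be the resolvent \eqref{eq:G} associated
with the minor of $X$ in which row $i$ and column $i$ are deleted, padded with zeros to size
$2n\times2n$. Define $G^{(ij)}$ by deleting the rows and columns $i$ and $j$. Let $\Pi_i$ be
the $2n\times2$ matrix formed by the standard basis vectors with indices $i$ and $n+i$. Let
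$W_i$ be $H^z\Pi_i$ with the rows $i$ and $n+i$ set to zero. Its nonzero entries are the
independent variables $x_{ki}$ and $\bar x_{ik}$ with $k\ne i$. The block inversion formulas
state that
\begin{align}
-(\Pi_i^*G\Pi_i)^{-1}&=\ii\eta-\Pi_i^*H^z\Pi_i+W_i^*G^{(i)}W_i
=\begin{pmatrix}\ii A_i&\zeta_i\\\bar\zeta_i&\ii B_i\end{pmatrix},\label{eq:schur}\\
G-G^{(i)}&=G\Pi_i\,(\Pi_i^*G\Pi_i)^{-1}\,\Pi_i^*G,\label{eq:rank}
\end{align}
where, in terms of the blocks of $G^{(i)}$,
\[
A_i=\eta+\sum_{k,l}x_{ik}Q^{(i)}_{kl}\bar x_{il},\qquad
B_i=\eta+\sum_{k,l}\bar x_{ki}P^{(i)}_{kl}x_{li},\qquad
\zeta_i=z-x_{ii}+\sum_{k,l}x_{ik}\overline{R^{(i)}_{lk}}\,x_{li}.
\]
Note that $A_i,B_i\ge\eta$. By \eqref{eq:2x2} and \eqref{eq:schur}, we have the exact equation
\begin{equation}\label{eq:perturbed}
g=F(A,B,\zeta)=F(\theta(g)+d),\qquad d:=(A,B,\zeta)-\theta(g)\in(\R^2\times\C)^n.
\end{equation}
We will also use the Ward identity
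\begin{equation}\label{eq:ward}
G^*G=GG^*=\eta^{-1}\diag(P,Q).
\end{equation}

Let $\E_i$ denote integration over the entries in row $i$ and column $i$ of $X$. These
operators are commuting projections and contract every $L^p$. If the matrix $M$ does not
depend on row $i$ and column $i$, then the standard bound for quadratic forms gives
\begin{equation}\label{eq:quad}
\big(\E_i\norm{(1-\E_i)W_i^*MW_i}^p\big)^{1/p}\lesssim n^{-1}\norm{M}_\HS .
\end{equation}
The next lemma is an $L^p$ form of \cite[Theorem~4]{BKZ}; see also \cite{YL}. For bounded
differences the logarithm can be removed \cite{NN}, but it is harmless here. Both
\eqref{eq:quad} and the lemma are proved in Appendix~\ref{app:moments}.

\begin{lem}[Averaging lemma]\label{lem:BKZ}
Let $\xi_1,\dots,\xi_n$ be functions of $X$ such that $\E_i\xi_i=0$, $\norm{\xi_i}_p\le K$ and
$\norm{(1-\E_j)\xi_i}_p\le L$ for all $i\ne j$. Then
\[
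\norm{\avg{\xi}}_p\le C_p\big(n^{-1/2}K+L\log n\big).
\]
\end{lem}

To estimate $d$, we introduce
\[
\Gamma=\sqrt{\eta m}+\eta\max_i\norm{G-G^{(i)}}+\eta\max_{i\ne j}\norm{G^{(i)}-G^{(ij)}}.
\]
All the resolvents have norm at most $1/\eta$, so $\Gamma\le5$. In the bulk this trivial bound
is all we need.

\begin{lem}[Error bounds]\label{lem:error}
Assume (A) and (B); the normalization $\rho(S)=1$ is not required. Uniformly in $z\in\C$ and in
deterministic $y\in\R^n$ with $\norm{y}_\infty\le1$,
\begin{equation}\label{eq:error}
\norm{d}_\infty\prec\Psi,\qquad
\norm{\avg{yd}}_p\lesssim\frac1n+\frac{\log n}{n\eta}\norm{\Gamma}_p .
\end{equation}
In particular, $|\avg{yd}|\prec\Psi^2$.
\end{lem}

\begin{proof}
Let $\xi_i=(1-\E_i)(A_i,B_i,\zeta_i)$. By independence,
\[
\E_iA_i=\eta+\sum_ks_{ik}Q^{(i)}_{kk},\qquad
\E_iB_i=\eta+\sum_ks_{ki}P^{(i)}_{kk},\qquad\E_i\zeta_i=z.
\]
By \eqref{eq:rank}, the matrices $G-G^{(i)}$ and $G^{(i)}-G^{(ij)}$ have rank at most two. So
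their trace norms and Hilbert--Schmidt norms are at most $2\Gamma/\eta$. Together with (A) and
\eqref{eq:ward}, this gives
\begin{equation}\label{eq:dxi}
d_i=\xi_i+O\Big(\frac{\Gamma}{n\eta}\Big),\qquad
\norm{G^{(i)}}_\HS\le\sqrt{\frac{2nm}{\eta}}+\frac{2\Gamma}\eta
\lesssim\frac{\sqrt n\,\Gamma}{\eta}.
\end{equation}
Moreover, \eqref{eq:schur}, \eqref{eq:quad} and (B) imply
\begin{equation}\label{eq:xi}
(\E_i|\xi_i|^p)^{1/p}\lesssim n^{-1/2}+n^{-1}\norm{G^{(i)}}_\HS .
\end{equation}

\emph{The individual errors.} By Markov's inequality for $\E_i$, $|\xi_i|$ is stochastically
dominated by the right-hand side of \eqref{eq:xi}. So \eqref{eq:dxi} yields
$\norm{d}_\infty\prec(1+\sqrt m)\Psi$. In particular,
$\norm{d}_\infty\le s_*(1+\sqrt m)/4$ with very high probability. If $m\ge1$ on this event,
then $A\ge s_*m-\norm{d}_\infty\ge s_*m/2$, and $g_1\le1/A$ gives $m^2\le2/s_*$. Thus
$m\lesssim1$ with very high probability, and the first bound follows.

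\emph{The averaged error.} From \eqref{eq:dxi} and \eqref{eq:xi} we get
$\norm{\xi_i}_p\lesssim n^{-1/2}(1+\norm{\Gamma}_p/\eta)$. Let $j\ne i$. The matrix
$W_i^*G^{(ij)}W_i$ does not depend on row $j$ and column $j$ of $X$, because $x_{ij}$ and
$x_{ji}$ are multiplied by vanishing entries of $G^{(ij)}$. Neither does $x_{ii}$. Hence, up to
factors of $\ii$, the components of $(1-\E_j)\xi_i$ are entries of
\[
(1-\E_j)(1-\E_i)\,W_i^*\big(G^{(i)}-G^{(ij)}\big)W_i .
\]
So \eqref{eq:quad} gives $\norm{(1-\E_j)\xi_i}_p\lesssim\norm{\Gamma}_p/(n\eta)$. The second
bound now follows from \eqref{eq:dxi} and Lemma~\ref{lem:BKZ}, applied to each of the three
components of $y_i\xi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H} (i)]
\emph{Step 1: $g\sim\omega$ with very high probability.}
Let $\eta_k=2^k\eta$ for $0\le k\le N$, where $N\ge0$ is minimal with $\eta_N\ge1$. By
Lemma~\ref{lem:error}, with very high probability $\norm{d}_\infty\le n^{-\gamma/4}$ at all of
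these scales. We argue on this event. Proposition~\ref{pro:size} applies at $\eta_N$, by
\eqref{eq:m} and \eqref{eq:perturbed}. Suppose that it applies at $\eta_{k+1}$, where $k<N$.
Since $\eta_{k+1}\le2$, it gives $m(\eta_{k+1})\ge c$, with $c$ independent of $k$. The
function $m(\eta)/\eta$ is decreasing, so $m(\eta_k)\ge c/2$. For large $n$ the proposition
therefore applies at $\eta_k$. By induction it applies at $\eta$.

Consequently, with very high probability, $h:=\Phi(g)\sim\omega$ by \eqref{eq:sizes}, and the
points $\theta(v)$, $\theta(h)$, $\theta(g)$ and $\theta(g)+d$ lie in a region where
\eqref{eq:DF} holds.

\emph{Step 2: stability applied to $g$.} We have
$g-\Phi(g)=F(\theta(g)+d)-F(\theta(g))=O(\omega^2\norm{d}_\infty)$ and $\avg{g_1}=\avg{g_2}$.
So Proposition~\ref{pro:stab} gives $\norm{g-v}_\infty\prec\omega^2\Psi$.

\emph{Step 3: stability applied to $h$.} By Taylor's formula,
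\[
g-h=DF(\theta(v))\,d
+O\big(\omega^2\norm{d}_\infty(\norm{d}_\infty+\norm{g-v}_\infty)\big).
\]
The remainder is $\prec\omega^2\Psi^2$ by Step 2. The coefficients $DF(\theta(v))$ are
deterministic and of size $O(\omega^2)$. So Lemma~\ref{lem:error} implies
\begin{equation}\label{eq:gh}
|\avg{y(g_1-h_1)}|+|\avg{y(g_2-h_2)}|\prec\omega^2\Psi^2
\end{equation}
for all deterministic $y\in\R^n$ with $\norm{y}_\infty\lesssim1$. Taking for $y$ the rows and
columns of $nS$, we get
\[
\norm{h-\Phi(h)}_\infty=\norm{F(\theta(g))-F(\theta(h))}_\infty
\lesssim\norm{\theta(g)-\theta(h)}_\infty\prec\omega^2\Psi^2.
\]
Taking $y=1$, we get $|\avg{h_1}-m|+|\avg{h_2}-m|\prec\omega^2\Psi^2$.
Proposition~\ref{pro:stab} now yields $\norm{h-v}_\infty\prec\omega^2\Psi^2$, and hence
$|m-\avg{v_1}|\prec\omega^2\Psi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H} (ii)]
In this regime $1/n\le\eta\le\Psi$ and $\Psi^2\sim1/(n\eta)$. Since $\norm{d}_\infty\prec\Psi$,
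with very high probability $|\zeta|^2\ge1+\tau_*/2$. Then \eqref{eq:perturbed} gives
$(1+\tau_*/2)g_1\le B$, and $B-\eta-\ST g_1$ is the second component of $d$. Multiplying by $q$
and averaging, we obtain from \eqref{eq:perron} that
\begin{equation}\label{eq:outside}
m\lesssim\eta+|\avg{qd}|\qquad\text{with very high probability}.
\end{equation}
In particular $m\prec\Psi$.

We claim that $\Gamma\prec\Psi$. Clearly $\sqrt{\eta m}\prec\Psi$. By \eqref{eq:ward}, both
$\norm{G\Pi_i}^2$ and $\norm{\Pi_i^*G}^2$ are at most $(g_{1,i}+g_{2,i})/\eta$. So
\eqref{eq:schur}--\eqref{eq:perturbed} give
\begin{equation}\label{eq:minor}
\eta\norm{G-G^{(i)}}\le\frac{A_i+B_i}{|\zeta_i|^2}\,(A_i+B_i+|\zeta_i|)\prec\Psi,
\end{equation}
because $A_i+B_i\lesssim\eta+m+\norm{d}_\infty\prec\Psi$, and $|\zeta_i|\ge1$ with very high
probability. This deduction used only the bounds $\norm{d}_\infty\prec\Psi$ and $m\prec\Psi$.
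Both remain true for the minor of $X$ without row $i$ and column $i$. Indeed, the minor
satisfies (A) and (B) in dimension $n-1$ with $s_*/2$ in place of $s_*$, so
Lemma~\ref{lem:error} applies to it. Its value of $m$ is $O(m+1/(n\eta))$ by the rank bound.
Applying \eqref{eq:minor} to the minor gives $\eta\norm{G^{(i)}-G^{(ij)}}\prec\Psi$, which
proves the claim.

Since $\Gamma\le5$, it follows that $\norm{\Gamma}_p\le C_{p,\eps}n^\eps\Psi$ for all $p$ and
$\eps$. Thus $|\avg{qd}|\prec1/n+\Psi^3$ by \eqref{eq:error}, and \eqref{eq:outside} completes
the proof.
\end{proof}

\subsection{Local law for \texorpdfstring{$X$}{X}}\label{sec:X}

The following crude bound is a variant of \cite[Lemma~4.12]{BC}. It is our only use of (C).

\begin{lem}[Smallest singular value]\label{lem:smin}
Uniformly in $z\in\C$, we have $\norm{\log(1+\lambda_n^{-2})}_p\lesssim\log n$.
\end{lem}

\begin{proof}
The entries of $X$ have a joint density, so $X-z$ is almost surely invertible. By Cramer's
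rule, the $(j,i)$ entry of the inverse is either $0$ or $1/(x_{ij}-w_{ij})$, where $w_{ij}$ is a
function of the other entries of $X$. If $\lambda_n\le t$, then some entry of the inverse has
modulus at least $1/(nt)$. By H\"older's inequality and (C),
\[
\P(\lambda_n\le t)\le\sum_{i,j}\sup_{w\in\C}\P(|x_{ij}-w|\le nt)
\lesssim n^{2+\beta}(n^3t^2)^{\alpha/(1+\alpha)}.
\]
So $\P(\log(1+\lambda_n^{-2})\ge s)\le\min\{1,n^Ce^{-cs}\}$ for $s\ge1$. Integrating this tail
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Let $\phi=f_{z_0,a}$. For $n$ large in terms of $a$, $\varphi$ and $\tau_*$, the support of
$\phi$ lies in $\{|z|^2\le1-\tau_*/2\}$. We consider only such $z$, and use the preceding
results with $\tau_*/2$ in place of $\tau_*$. From \eqref{eq:dyson} we get $v\le1/\eta$, and
then $1/v_1\le\eta+(s^*+1)/\eta$. Together with \eqref{eq:m}, this gives
\begin{equation}\label{eq:large}
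0\le\frac1\eta-\avg{v_1}\le\frac{s^*+1}{\eta^3},\qquad
0\le\frac1\eta-m\le\frac{\norm{X-z}_\HS^2}{n\eta^3}.
\end{equation}

We first verify \eqref{eq:girko}. As in \cite{TV15,AEK}, we write the logarithm as an integral
over $\eta$, namely $\log\lambda=\int_0^\infty(\omega-\eta/(\lambda^2+\eta^2))\,\di\eta$ for
$\lambda>0$. Since $\Delta\log|z|=2\pi\delta_0$,
\[
\frac1n\sum_i\phi(\sigma_i)=\frac1{2\pi n}\int\Delta\phi\,\log|\det(X-z)|\,\di^2z
=\frac1{2\pi}\int\Delta\phi\int_0^\infty(\omega-m)\,\di\eta\,\di^2z .
\]
On the other hand, integrating by parts in $z$ at fixed $\eta$, we get from \eqref{eq:sigma}
\[
\int\phi\,\sigma\,\di^2z
=\frac1{2\pi}\int\Delta\phi\int_0^\infty(\omega-\avg{v_1})\,\di\eta\,\di^2z .
\]
Here Fubini's theorem applies by Proposition~\ref{pro:sigma} and by the bound
$|\omega-\avg{v_1}|\lesssim\omega^2$, which follows from $v\sim\omega$ and \eqref{eq:large}.
Subtracting the two identities gives \eqref{eq:girko}.

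Let $\gamma=\min\{\eps/2,1/4\}$ and $\eta_*=n^{-1+\gamma}$. We claim that, uniformly in $z$,
\begin{equation}\label{eq:I}
\Big\|\int_0^\infty|m-\avg{v_1}|\,\di\eta\Big\|_p\lesssim\eta_*\log n .
\end{equation}
The range $\eta\ge n$ contributes $O(n^{-2})$, by \eqref{eq:large} and (B). For
$\eta_*\le\eta\le n$, Theorem~\ref{thm:H}~(i) and the trivial bound $|m-\avg{v_1}|\le1/\eta$
give
\begin{equation}\label{eq:moment}
\norm{m-\avg{v_1}}_p\lesssim\frac{n^\gamma}{n\eta(1+\eta)}=\frac{\eta_*}{\eta(1+\eta)},
\end{equation}
so this range contributes $O(\eta_*\log n)$. For $\eta\le\eta_*$, the integral of $\avg{v_1}$
is $O(\eta_*)$. To integrate $m$, we use the inequality
$\log(1+t)\le\frac t{1+t}(1+\log(1+t))$, which is a rearrangement of $\log(1+t)\le t$. It yields
\[
\int_0^{\eta_*}m\,\di\eta=\frac1{2n}\sum_j\log\Big(1+\frac{\eta_*^2}{\lambda_j^2}\Big)
\le\frac12\,\eta_*\,m(\eta_*)\big(1+\log(1+\lambda_n^{-2})\big).
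\]
We have $\norm{m(\eta_*)}_{2p}\lesssim1$ by \eqref{eq:moment}. So the Cauchy--Schwarz
inequality and Lemma~\ref{lem:smin} complete the proof of \eqref{eq:I}.

Finally, $\norm{\Delta\phi}_{L^1}=n^{2a}\norm{\Delta f}_{L^1}$. By \eqref{eq:I} and Minkowski's
inequality, the $L^p$ norm of \eqref{eq:girko} is at most
$C_p\,n^{-1+2a+\eps/2}(\log n)\norm{\Delta f}_{L^1}$. Markov's inequality with $p$ large enough
proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii) and Corollary~\ref{cor:deloc}]
Let $u$ be a unit eigenvector of $X$ whose eigenvalue lies within distance $\eta$ of $z$, and
put $T=(X-z)^*(X-z)+\eta^2$. Then $u^*Tu\le2\eta^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:evec}
|u_i|^2\le(T^{-1})_{ii}\;u^*Tu\le2\eta\,g_{2,i}(z,\eta),\qquad\text{and hence}\qquad
1\le2n\eta\,m(z,\eta).
\end{equation}

For (ii), take $\eta=n^{-3/5}$. By (B), with very high probability
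$\max_i|\sigma_i|\le\norm{X}_\HS\le n$. Choose an $\eta$-net of the annulus
$\{1+\tau_*\le|z|^2\le n^2\}$ consisting of $O(n^4)$ of its points. By
Theorem~\ref{thm:H}~(ii), we have $n\eta\,m\prec n^{-1/5}$ simultaneously on the net. By
\eqref{eq:evec}, the annulus therefore contains no eigenvalue, with very high probability.

For the corollary, take $\eta=n^{-1+\gamma}$ with $\gamma=\min\{\eps,1/4\}$, and an $\eta$-net
of $\{|z|^2\le1-\tau_*\}$ with $O(n^2)$ points. By Theorem~\ref{thm:H}~(i), with very high
probability $g\lesssim1$ on the net. Then \eqref{eq:evec} gives
$\norm{u}_\infty\lesssim n^{-1/2+\eps/2}$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:exist}}\label{app:exist}

We use only the computation \eqref{eq:J}--\eqref{eq:substoch}, which is valid for all $z$ and
$\eta$. The map $\Phi$ takes its values in $\Omega=\{g:0<g\le1/\eta\}$, and $\ell(\Omega)$ is a
closed convex subset of $\R^{2n}$. On $\Omega$ we have $\theta_1,\theta_2\le\eta+s^*/\eta$. By
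\eqref{eq:substoch}, $\ell\circ\Phi\circ\ell^{-1}$ is therefore a contraction of $\ell(\Omega)$
in the maximum norm, with ratio $s^*/(s^*+\eta^2)$. Banach's theorem gives a unique fixed
point $v$. Since $1-J$ is invertible there, $v$ is smooth by the implicit function theorem.
Finally, $v=F(\theta(v))$ implies $v_1(\eta+Sv_2)=v_2(\eta+\ST v_1)$. Averaging this identity
gives $\eta\avg{v_1}=\eta\avg{v_2}$. \qed

\section{Moment inequalities}\label{app:moments}

Burkholder's inequality \cite{Burkholder} states that for $p\ge2$ and any finite martingale
difference sequence $(Z_k)$, we have
$\norm{\sum_kZ_k}_p\le C_p\norm{(\sum_k|Z_k|^2)^{1/2}}_p$, with $C_p$ depending only on $p$. By
the triangle inequality in $L^{p/2}$, it implies
\begin{equation}\label{eq:burk}
\Big\|\sum_kZ_k\Big\|_p\le C_p\Big(\sum_k\norm{Z_k}_p^2\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:quad}]
By conditioning, we may assume that $M$ is deterministic. Each entry of $W_i^*MW_i$ has the
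form $\sum_{k,l}\bar y_kb_{kl}y_l$. Here $\sum_{k,l}|b_{kl}|^2\le\norm{M}_\HS^2$, and the $y_k$
are independent and centered with $\norm{y_k}_{2p}\lesssim n^{-1/2}$. After subtracting its
mean, this form is the sum of the martingale differences
\[
Z_k=b_{kk}(|y_k|^2-\E|y_k|^2)+\bar y_k\sum_{l<k}b_{kl}y_l+y_k\sum_{l<k}b_{lk}\bar y_l .
\]
Applying \eqref{eq:burk} to the inner sums gives
$\norm{Z_k}_p^2\lesssim n^{-2}\sum_{l\le k}(|b_{kl}|^2+|b_{lk}|^2)$. One more application of
\eqref{eq:burk} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BKZ}]
This is the dyadic argument of \cite{BKZ}. For $I\subset[n]$, let $\E_I=\prod_{i\in I}\E_i$.
This is the conditional expectation given the entries $x_{kl}$ with $k,l\notin I$. If
$\E_iY_i=0$ for all $i\in I$, then the variables $\E_{\{j\in I:\,j>i\}}Y_i$, taken in increasing
order of $i\in I$, are martingale differences. We apply \eqref{eq:burk} to them, once with
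$\E_{I\setminus\{i\}}Y_i$ and once with $(1-\E_i)Y$ in place of $Y_i$, where $Y$ is arbitrary.
In the second case the sum telescopes. We obtain
\begin{align}
\Big\|\sum_{i\in I}\E_{I\setminus\{i\}}Y_i\Big\|_p
&\le C_p|I|^{1/2}\max_{i\in I}\norm{Y_i}_p,\label{eq:B1}\\
\norm{(1-\E_I)Y}_p&\le C_p|I|^{1/2}\max_{i\in I}\norm{(1-\E_i)Y}_p.\label{eq:B2}
\end{align}

Put $\Sigma_I=\sum_{i\in I}\E_{I\setminus\{i\}}\xi_i$. For disjoint sets $I$ and $I'$,
\[
\Sigma_I+\Sigma_{I'}-\Sigma_{I\cup I'}=(1-\E_{I'})\Sigma_I+(1-\E_I)\Sigma_{I'} .
\]
By \eqref{eq:B1} with $Y_i=(1-\E_{I'})\xi_i$, followed by \eqref{eq:B2}, the first term on the
right has $L^p$ norm at most $C_p^2|I|^{1/2}|I'|^{1/2}L$. By symmetry, so does the second.
Hence
\[
\norm{\Sigma_I+\Sigma_{I'}-\Sigma_{I\cup I'}}_p\le C_p^2(|I|+|I'|)L .
\]
Start from the partition of $[n]$ into singletons, for which $\sum_I\Sigma_I=\sum_i\xi_i$.
Merge the blocks in pairs, leaving one unchanged if their number is odd, and repeat. Each round
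changes $\sum_I\Sigma_I$ by at most $C_p^2nL$ in $L^p$. After $\lceil\log_2n\rceil$ rounds only
$\Sigma_{[n]}$ remains, and $\norm{\Sigma_{[n]}}_p\le C_p\sqrt n\,K$ by \eqref{eq:B1}. Dividing
by $n$ proves the lemma.
\end{proof}

\end{document}
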